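\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Tight Continuity Bounds for Equivocation\\ under an Energy Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the change in conditional entropy between states at trace distance $\epsilon$ when the conditioned system is infinite dimensional and has bounded mean energy. For classical and separable states we find the optimal bound at every distance. For arbitrary quantum states we find it up to $o(\epsilon)$, and exactly for small $\epsilon$ under a spectral condition that every finite system of oscillators satisfies.
\end{abstract}

\section{Introduction}

Alhejji and Smith \cite{AS} showed that if $X$ takes $d$ values, then moving the law of $(X,Y)$ by $\epsilon\le 1-1/d$ in total variation changes $H(X|Y)$ by at most $\epsilon\log(d-1)+h(\epsilon)$, where $h$ is the binary entropy. This is optimal. Wilde \cite{Wi} allowed $X$ to be quantum and $Y$ to be countable. Berta, Costa Rico, Kossmann, Lami and Zeiss \cite{BCKLZ} recently proved the optimal fully quantum bound, with $d^2-1$ in place of $d-1$, and R\'enyi versions followed \cite{CL}. None of these results says anything when $d=\infty$, where the dimension has to be replaced by an energy constraint. In that setting the optimal bound is known for the unconditional entropy \cite{BDJ,BDJS}. For the conditional entropy, bounds valid for all states were given by Winter \cite{W16} and Shirokov \cite{S16,S19}, and better ones under extra hypotheses such as commutativity in \cite{S22,S25}. These bounds are not optimal, and the energy-constrained problem is among those left open in \cite{BCKLZ}. It is the subject of this note.

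Let $A$ and $B$ be separable Hilbert spaces. Let $K\ge0$ be a Hamiltonian on $A$ with
\begin{align}
Z(\beta):=\Tr e^{-\beta K}<\infty\qquad\text{for all }\beta>0 .
\end{align}
We normalize its lowest eigenvalue to $0$, and write $m$ for the multiplicity of that eigenvalue and $\Delta$ for the smallest positive eigenvalue. Logarithms are natural. For a state $\rho$ on $AB$ with finite energy $\langle K\rangle_\rho:=\Tr K\rho_A$, the conditional entropy is \cite{Ku}
\begin{align}
H(A|B)_\rho:=H(A)_\rho-I(A:B)_\rho .
\end{align}
It equals $H(AB)_\rho-H(B)_\rho$ whenever $H(B)_\rho<\infty$. The trace distance is $T(\rho,\sigma):=\frac12\|\rho-\sigma\|_1$. For states diagonal in a common product basis, these are the equivocation and the total variation distance. Finally, for $s\in[0,1]$ put
\begin{align}\label{eq:F}
F_s(x):=\inf_{\beta>0}\,\{\beta x+\log(Z(\beta)-s)\}.
\end{align}
Thus $F_0(E)$ is the largest entropy compatible with mean energy $E$, and $F_1$ is the function $F^+$ of \cite{BDJS}. When $\dim A=\infty$ and $E>0$, let $\beta_E$ be the minimizer for $F_0(E)$ and set $\epsilon_E:=1-1/Z(\beta_E)$.

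The constraint is the natural one for integer-valued sources with a bounded moment and for optical modes with bounded mean photon number. In both cases a cutoff on the dimension is artificial, and introducing one weakens the resulting estimates. \\

\noindent\textit{Main Result:}
Let $\epsilon\in(0,1)$ and $\beta_1,\beta_2>0$, and write $Z_i:=Z(\beta_i)$. If $\rho$ and $\sigma$ have finite energy and $T(\rho,\sigma)\le\epsilon$, then
\begin{align}\label{eq:main}
H(A|B)_\rho-H(A|B)_\sigma\le\beta_1\langle K\rangle_\rho+\beta_2\langle K\rangle_\sigma+\epsilon\log\kappa+h(\epsilon)
\end{align}
in each of the following cases.
\begin{enumerate}
\item[(a)] $\kappa=Z_1-1$, provided that $\sigma$ is separable and $\epsilon\le1-1/Z_1$. In this case the term containing $\beta_2$ can be omitted.
\item[(b)] $\kappa=Z_1Z_2-1$, provided that $\epsilon\le1-1/(Z_1Z_2)$.
\item[(c)] $\kappa=Z_2(Z_1-1/m)$, provided that $K\neq0$ and, with $w:=e^{-(\beta_1+\beta_2)\Delta}$,
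\begin{align}\label{eq:cond}
Z_2\ge2m,\qquad \chi:=\frac{\epsilon}{(1-\epsilon)(mZ_1-1)}\le\min\Big\{\frac1{6000},\frac{(1-\epsilon)(1-w)}{153}\Big\}.
\end{align}
\end{enumerate}
These inequalities are tight in the following sense. Let $A$ and $B$ be infinite dimensional. Let $\omega(E,\epsilon)$ be the supremum of $|H(A|B)_\rho-H(A|B)_\sigma|$ over all pairs with energies at most $E$ and $T(\rho,\sigma)\le\epsilon$. Let $\omega_{\rm sep}(E,\epsilon)$ be the supremum over separable pairs. Then
\begin{align}\label{eq:sep}
\omega_{\rm sep}(E,\epsilon)=\begin{cases}h(\epsilon)+\epsilon F_1(E/\epsilon),&\epsilon\le\epsilon_E,\\ F_0(E),&\epsilon\ge\epsilon_E,\end{cases}
\end{align}
and classical pairs attain this value. For $\epsilon\le\epsilon_E$, take $\beta_1$ and $\beta_2$ to be the minimizers for $F_{1/m}(E/\epsilon)$ and $F_0(E/\epsilon)$, and put
\begin{align}\label{eq:L}
L(E,\epsilon):=h(\epsilon)+\epsilon F_{1/m}(E/\epsilon)+\epsilon F_0(E/\epsilon).
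\end{align}
Then
\begin{align}\label{eq:gap}
0\le\omega(E,\epsilon)-L(E,\epsilon)\le\frac{\epsilon}{mZ_1-1},
\end{align}
and the last expression is $o(\epsilon)$ as $\epsilon\to0$. Moreover, $\omega(E,\epsilon)=L(E,\epsilon)$ whenever \eqref{eq:cond} holds. It holds for all sufficiently small $\epsilon$ if the number of eigenvalues of $K$ in $[x,2x]$ tends to infinity with $x$. In particular, if $K$ is the number operator of one mode and $g(x):=(x+1)\log(x+1)-x\log x$, then
\begin{align}\label{eq:osc}
\omega(E,\epsilon)=h(\epsilon)+E\,h(\epsilon/E)+\epsilon\,g(E/\epsilon)\qquad\text{for }0<\epsilon\le\frac{\min\{1,E\}}{100}.
\end{align}

For $\dim A=d$ and $K=0$, case (a) contains the theorem of \cite{AS} and case (b) is the main bound of \cite{BCKLZ}. Formula \eqref{eq:sep} shows that the optimal unconditional bound of \cite{BDJS} survives conditioning, as long as there is no entanglement. For $\epsilon\le\epsilon_E$, case (b) also gives $\omega\le2\epsilon F_0(E/\epsilon)+h(\epsilon)$, which is the form of the bound that the method of \cite{S25} yields for commuting pairs.

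The proof starts from the idea of \cite{BCKLZ}: test $\rho-\sigma$ against an observable with a short spectral range, built from $\sigma$ alone. We insert Gibbs weights into that construction. They make the observable bounded uniformly in the dimension, and this gives (a) and (b).

Case (c) needs more, because its extremal pair has two components. Weight is removed from an entangled thermal state and added as noise to the ground state. Each component calls for its own observable, and one would like to take the larger of the two. Noncommuting operators have no maximum \cite{Ka}, so we prove an interpolation lemma that serves in its place.

\section{Proof}

We use data processing for $D(X\|Y):=\Tr X(\log X-\log Y)$, and the operator monotonicity and operator concavity of the logarithm \cite{Bh}. Identity factors are suppressed. The first four steps prove \eqref{eq:main}, and the fifth proves tightness.

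\subsection{Truncating}

Let $\Pi_n$ be the spectral projector of $K$ onto $[0,n]$, and let $|0\rangle$ be a ground state. Apply to $A$ the channel
\begin{align*}
X\mapsto\Pi_nX\Pi_n+\Tr[(I-\Pi_n)X]\,|0\rangle\langle0|.
\end{align*}
Apply to $B$ a channel of the same form, with finite rank projectors increasing to $I$. These maps preserve separability and increase neither energy nor trace distance. The images of a state converge to that state in trace norm.

Along this sequence $H(A)$ converges, since it is continuous on sets of bounded energy \cite{We}. The mutual information converges too, since it is lower semicontinuous and does not increase under local channels. It therefore suffices to prove \eqref{eq:main} in finite dimensions. We keep the constants $Z_i$, $m$ and $\Delta$ of the original Hamiltonian, so from now on $\Tr e^{-\beta_iK}\le Z_i$. By mixing both states with a little of the maximally mixed state and using continuity, we may also assume $\sigma>0$.

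\subsection{Comparing}

Define
\begin{align}
\Gamma:=Z_2e^{\beta_2K},\qquad W:=e^{-(\beta_1+\beta_2)K},\qquad\Omega:=\Gamma\otimes\sigma_B,\qquad
\theta:=\frac{\epsilon}{(1-\epsilon)\kappa},\qquad C:=1+\theta\kappa=\frac1{1-\epsilon}.
\end{align}
In case (a) we adopt the convention $\beta_2=0$, $Z_2=1$. In all three cases $\theta\le1$, $W\le I$ and $\Tr W\Gamma\le Z_1Z_2$.

For $X\ge0$ on $AB$ and $V>0$ on $A$, we have
\begin{align}\label{eq:dom}
X\le(\Tr V)\,V^{-1}\otimes X_B .
\end{align}
By linearity it suffices to check this for $X=|\psi\rangle\langle\psi|$. There it is equivalent to $\langle\psi|V\otimes X_B^{-1}|\psi\rangle\le\Tr V$, with the inverse taken on the support, and this follows from the Schmidt decomposition. Choosing $V=e^{-\beta_2K}$ gives $\sigma\le\Omega$ in cases (b) and (c). In case (a), $\sigma\le I\otimes\sigma_B=\Omega$ because $\sigma$ is a mixture of product states.

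Suppose that a Hermitian operator $G$ satisfies
\begin{align}
&0\le G\le\log(1/\theta),\label{eq:G1}\\
&G\le G_\sigma:=\log\Omega-\log\sigma,\label{eq:G2}\\
&H(A|B)_\rho+\Tr\rho\log(W\Gamma)\le\Tr\rho G+\log C.\label{eq:G3}
\end{align}
By \eqref{eq:G1} and \eqref{eq:G2},
\begin{align*}
\Tr\rho G\le\Tr\sigma G+\epsilon\log(1/\theta)\le H(A|B)_\sigma+\Tr\sigma\log\Gamma+\epsilon\log(1/\theta).
\end{align*}
Now $\log(W\Gamma)=\log Z_2-\beta_1K$ and $\log\Gamma=\log Z_2+\beta_2K$, while $\epsilon\log(1/\theta)+\log C=\epsilon\log\kappa+h(\epsilon)$. Hence \eqref{eq:G3} implies \eqref{eq:main}, and our task is to find $G$. We will verify \eqref{eq:G3} by means of the next lemma.

\begin{lemma}\label{lem:dpi}
If $\nu>0$, $\xi_B>0$ and $\Tr_A(W\nu)\le C\xi_B$, then \eqref{eq:G3} holds for every $G\ge\log(\Gamma\otimes\xi_B)-\log\nu$.
\end{lemma}
\begin{proof}
Write $W=\sum_iw_i|i\rangle\langle i|$, $\rho_i=\langle i|\rho|i\rangle$ and $\nu_i=\langle i|\nu|i\rangle$. Data processing, first under dephasing of $A$ and then under the partial trace, gives
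\begin{align*}
D(\rho\|\nu)-\Tr\rho\log W\ge\sum_iD(\rho_i\|w_i\nu_i)\ge D(\rho_B\|\Tr_A(W\nu))\ge D(\rho_B\|C\xi_B).
\end{align*}
Equivalently, $H(A|B)_\rho+\Tr\rho\log W\le\Tr\rho(\log\xi_B-\log\nu)+\log C$. Add $\Tr\rho\log\Gamma$ to both sides.
\end{proof}

In cases (a) and (b), take $\nu=(1-\theta)\sigma+\theta\Omega$ and $G=\log\Omega-\log\nu$. The inequalities $\theta\Omega\le\nu\le\Omega$ and $\sigma\le\nu$ give \eqref{eq:G1} and \eqref{eq:G2}. Also
\begin{align*}
\Tr_A(W\nu)\le(1-\theta+\theta Z_1Z_2)\sigma_B=C\sigma_B,
\end{align*}
so Lemma~\ref{lem:dpi} gives \eqref{eq:G3}. This proves (a) and (b).

\subsection{Interpolating}

Two general facts are needed for (c). The first produces an operator that lies above $G_1$ and almost above $G_2$, without exceeding a given common upper bound. The operator is a common lower bound of the kind studied by Ando \cite{An}. What we need from it is the estimate from below.

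\begin{lemma}\label{lem:int}
Let $G_1,G_2,G_\sigma$ be Hermitian and let $S\ge0$. Suppose that $G_1\le G_\sigma$, $G_2\le G_\sigma$ and $G_1\le G_2+S$. Then there is a Hermitian $G$ with
\begin{align}
G_1\le G\le G_\sigma,\qquad G_2-2S\le G\le5G_2-4G_1+10S.
\end{align}
\end{lemma}
\begin{proof}
We may assume $S>0$, since otherwise we can use $S+\delta I$ and pass to a limit point of the resulting operators as $\delta\to0$. Put
\begin{align*}
Y:=G_2-G_1+2S,\qquad X:=Y^{-1/2}(G_\sigma-G_1)Y^{-1/2},\qquad U:=Y^{-1/2}SY^{-1/2}.
\end{align*}
The hypotheses give $Y\ge S>0$, $X\ge0$, $0\le U\le I$ and $X\ge I-2U$. Using functional calculus, define
\begin{align*}
G:=G_1+Y^{1/2}\min\{X,5\}\,Y^{1/2}.
\end{align*}
Then $G_1\le G\le G_\sigma$ and $G\le G_1+5Y=5G_2-4G_1+10S$.

The function $f(x)=5-16/(x+3)$ is operator monotone on $(-3,\infty)$. It satisfies $f(x)\le\min\{x,5\}$ there, because $x-f(x)=(x-1)^2/(x+3)$. It is concave with $f(1)=1$ and $f(-1)=-3$, so $f(1-2u)\ge1-4u$ for $u\in[0,1]$. Therefore
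\begin{align*}
\min\{X,5\}\ge f(X)\ge f(I-2U)\ge I-4U,
\end{align*}
and $G\ge G_1+Y-4S=G_2-2S$.
\end{proof}

The second fact concerns the derivative of the logarithm at $\Omega$. This is the positive linear map
\begin{align*}
\cL(X):=\int_0^\infty(\Omega+t)^{-1}X(\Omega+t)^{-1}\,dt .
\end{align*}
It satisfies
\begin{align}
\log(\Omega+X)-\log\Omega&\le\cL(X)&&\text{if }\Omega+X>0,\label{eq:up}\\
\log(\Omega+xX)-\log\Omega&\ge\tfrac{x}{1+x}\cL(X)&&\text{if }0\le X\le\Omega\text{ and }x>-1.\label{eq:low}
\end{align}
Inequality \eqref{eq:up} is operator concavity. For \eqref{eq:low}, let $R=(\Omega+t)^{-1}$ and $X_t=R^{1/2}XR^{1/2}$, so that $0\le X_t\le I$. Since $\frac{xu}{1+xu}\ge\frac{xu}{1+x}$ for $u\in[0,1]$,
\begin{align*}
R-(\Omega+xX+t)^{-1}=R^{1/2}\frac{xX_t}{I+xX_t}R^{1/2}\ge\frac{x}{1+x}RXR .
\end{align*}
Integrating over $t>0$ gives \eqref{eq:low}.

\subsection{Estimating}

We now prove (c). Let $P$ be the projector onto the ground space, let $Q:=I-P$, and put
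\begin{align*}
r:=\frac m{Z_2-m},\qquad\eta:=\frac\theta r,\qquad s_P:=\Tr_A(P\sigma P),\qquad s_Q:=\Tr_A(Q\sigma Q).
\end{align*}
Then $s_P+s_Q=\sigma_B$ and $\chi=\theta Z_2/m=(1+r)\eta$. By \eqref{eq:cond}, $r\le1$ and $\theta\le\eta\le\chi\le1/6000$. Define
\begin{align*}
M&:=(P-rQ)\sigma(P-rQ),\qquad J:=(1+r)^2Q\sigma Q,\\
N&:=\Omega-\sigma-M/r=\Omega-\tfrac{1+r}{r}P\sigma P-(1+r)Q\sigma Q .
\end{align*}
Apply \eqref{eq:dom} on the ranges of $P$ and $Q$, with $V$ the restriction of $e^{-\beta_2K}$. This gives $\frac{1+r}rP\sigma P\le P\Gamma\otimes s_P$ and $(1+r)Q\sigma Q\le Q\Gamma\otimes s_Q$. Hence
\begin{align}\label{eq:NJ}
N\ge0,\qquad\eta J\le\chi\,\Gamma\otimes s_Q .
\end{align}
Next, we have $I=(P-rQ)+(1+r)Q$. We also have $(a\pm b)(a\pm b)^\dagger\le(1+t)aa^\dagger+(1+1/t)bb^\dagger$ for all operators $a,b$ and all $t>0$. Together these give
\begin{align}\label{eq:tri}
\sigma\le2M+2J,\qquad J\le2\sigma+2M,\qquad J\le9\sigma+\tfrac98M,\qquad M\le40\sigma+\tfrac{40}{39}J.
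\end{align}

Introduce the positive definite operators
\begin{align*}
\nu_1&:=(1+36\eta)\sigma+\tfrac92\eta M+\theta N,&\nu_2&:=\sigma+4\eta J+\theta N,\\
\Omega_1&:=\Omega+36\eta\sigma-72\eta M,&\Omega_2&:=\Omega+\tfrac12(\sigma+M/r),
\end{align*}
and set
\begin{align}
G_1:=\log\Omega_1-\log\nu_1,\qquad G_2:=\log\Omega-\log\nu_2,\qquad S:=72\eta\,\cL(J).
\end{align}

We first check the hypotheses of Lemma~\ref{lem:int}. Since $\Omega_1=(1+36\eta)\sigma+(1/r-72\eta)M+N$, we have
\begin{align*}
(1+36\eta)\sigma\le\nu_1\le\Omega_1\le(1+36\eta)\Omega .
\end{align*}
Thus $0\le G_1\le G_\sigma$. Also $G_2\le G_\sigma$, because $\nu_2\ge\sigma$. The third inequality in \eqref{eq:tri} gives $\nu_2\le\nu_1$. So \eqref{eq:up} and the first inequality in \eqref{eq:tri} give
\begin{align*}
G_1-G_2\le\log\Omega_1-\log\Omega\le\cL(36\eta\sigma-72\eta M)\le S.
\end{align*}
Let $G$ be the operator supplied by Lemma~\ref{lem:int}. It satisfies \eqref{eq:G2} and $G\ge0$.

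We turn to the upper bound in \eqref{eq:G1}. By the last inequality in \eqref{eq:tri},
\begin{align*}
5\nu_2-4\nu_1-\theta\Omega_2=(1-144\eta-\tfrac32\theta)\sigma+20\eta J-\tfrac{39}2\eta M\ge(1-926\eta)\sigma\ge0.
\end{align*}
Operator concavity and monotonicity then give $4\log\nu_1+\log(\theta\Omega_2)\le5\log\nu_2$. Consequently
\begin{align}\label{eq:cap}
G\le5G_2-4G_1+10S\le\log(1/\theta)+4(\log\Omega-\log\Omega_1)+10S-(\log\Omega_2-\log\Omega).
\end{align}
The last three terms are controlled by
\begin{align*}
\log\Omega-\log\Omega_1&\le\log\Omega-\log(\Omega-72\eta M)\le73\eta\,\cL(M),\\
10S&\le1440\eta\,\cL(\sigma+M),\\
\log\Omega_2-\log\Omega&\ge\tfrac13\cL(\sigma+M/r)\ge\tfrac13\cL(\sigma+M).
\end{align*}
The first line uses \eqref{eq:low} with $X=M/r$ and $x=-72\eta r$. The second uses \eqref{eq:tri}. The third uses \eqref{eq:low} with $X=\sigma+M/r$ and $x=\frac12$. As $(4\cdot73+1440)\eta\le\frac13$, inequality \eqref{eq:cap} yields $G\le\log(1/\theta)$.

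It remains to verify \eqref{eq:G3}. Since $WP=P$ and $WQ\le wQ$,
\begin{align*}
\Tr_A(W\sigma)\le s_P+ws_Q,\qquad4\eta\Tr_A(WJ)\le8\chi s_Q,\qquad\theta\Tr_A(WN)\le\theta Z_1Z_2\sigma_B-\chi s_P .
\end{align*}
Add these and substitute $s_P=\sigma_B-s_Q$. Because $1+\theta Z_1Z_2-\chi=C$, the result is
\begin{align*}
\Tr_A(W\nu_2)\le C\sigma_B-(1-w-9\chi)s_Q\le C\xi_B,\qquad\xi_B:=\sigma_B-144\chi s_Q>0 .
\end{align*}
The second inequality holds because $1-w\ge153C\chi$ by \eqref{eq:cond}. Finally, \eqref{eq:up} and \eqref{eq:NJ} give
\begin{align*}
\log(\Gamma\otimes\xi_B)-\log\nu_2\le G_2-144\chi\,\cL(\Gamma\otimes s_Q)\le G_2-2S\le G .
\end{align*}
Lemma~\ref{lem:dpi} now gives \eqref{eq:G3}, and (c) is proved.

\subsection{Saturating}

We return to infinite dimensional $A$ and $B$. The minimizer for $F_s(x)$ is the solution of
\begin{align*}
u_s(\beta):=\frac{\Tr Ke^{-\beta K}}{Z(\beta)-s}=x .
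\end{align*}
The function $u_s$ is continuous and strictly decreasing, and it tends to infinity as $\beta\to0$. Let $\epsilon\le\epsilon_E$. Then $u_s(\beta_E)\le u_1(\beta_E)=E/\epsilon_E\le E/\epsilon$. So for each $s$ the minimizer $\beta$ for $F_s(E/\epsilon)$ exists and is at most $\beta_E$. In particular $\epsilon\le1-1/Z(\beta)$, and cases (a) and (b) apply at these minimizers.

Case (a), used for both orderings of the pair, gives the upper bound in the first line of \eqref{eq:sep}. The upper bound in the second line holds because $0\le H(A|B)\le H(A)\le F_0(E)$ on separable states. Equality is attained by the example of \cite{BDJS}. Put $B$ in a fixed pure state, let $\beta$ be the minimizer for $F_1(E/\epsilon)$, and take
\begin{align*}
\sigma_A=|0\rangle\langle0|,\qquad\rho_A=(1-\epsilon)|0\rangle\langle0|+\epsilon\,\frac{e^{-\beta K}-|0\rangle\langle0|}{Z(\beta)-1}.
\end{align*}
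At $\epsilon=\epsilon_E$ the state $\rho_A$ is the Gibbs state of energy $E$, and the same pair serves for all larger $\epsilon$.

For general states, write $B=B_0\oplus B_1$ with $\dim B_0=m$. Let $\Phi$ be a maximally entangled state of the ground space and $B_0$. Let $\phi$ be a purification of $e^{-\beta_2K}/Z_2$ on $AB_1$. With $\beta_1,\beta_2$ as in \eqref{eq:L}, set
\begin{align}
\sigma=(1-\epsilon)\Phi+\epsilon\phi,\qquad\rho=(1-\epsilon)\Phi+\epsilon\tau,\qquad\tau:=\frac{e^{-\beta_1K}\otimes I_{B_0}-\Phi}{mZ_1-1}.
\end{align}
The states $\Phi$, $\phi$ and $\tau$ are mutually orthogonal, and $\phi$ and $\tau$ have energy $E/\epsilon$. Hence $T(\rho,\sigma)=\epsilon$, and both $\rho$ and $\sigma$ have energy $E$. Moreover, $\rho_B=I_{B_0}/m$ and $\tau$ has entropy $F_{1/m}(E/\epsilon)+\log m$. Therefore
\begin{align*}
H(A|B)_\rho&=h(\epsilon)+\epsilon F_{1/m}(E/\epsilon)-(1-\epsilon)\log m,\\
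H(A|B)_\sigma&=-\epsilon F_0(E/\epsilon)-(1-\epsilon)\log m ,
\end{align*}
which shows that $\omega\ge L$.

At energy $E$, the right side of \eqref{eq:main} in case (c) is exactly $L$. So $\omega=L$ under \eqref{eq:cond}. In case (b) it exceeds $L$ by
\begin{align*}
\epsilon\log\frac{Z_1Z_2-1}{Z_2(Z_1-1/m)}\le\epsilon\log\frac{mZ_1}{mZ_1-1}\le\frac{\epsilon}{mZ_1-1}.
\end{align*}
This proves \eqref{eq:gap}.

As $\epsilon\to0$ we have $\beta_i\to0$, $Z_i\to\infty$ and $\chi\to0$, so the error in \eqref{eq:gap} is $o(\epsilon)$. The equation defining $\beta_1$ gives
\begin{align*}
\frac{\chi}{1-w}\le\frac{E}{(1-\epsilon)m}\cdot\frac{\beta_1}{1-e^{-\beta_1\Delta}}\cdot\frac1{\Tr\beta_1Ke^{-\beta_1K}} .
\end{align*}
The middle factor tends to $1/\Delta$. The trace is at least $2e^{-2}$ times the number of eigenvalues in $[1/\beta_1,2/\beta_1]$. If that number tends to infinity, then \eqref{eq:cond} holds for all small $\epsilon$.

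For one mode, $m=\Delta=1$, $\epsilon_E=E/(E+1)$, $F_0=g$ and $F_1(x)=xh(1/x)$. The minimizers satisfy $Z_1=E/\epsilon$ and $Z_2=1+E/\epsilon$, so $w=(E-\epsilon)/(E+\epsilon)$. If $\epsilon\le\min\{1,E\}/100$, then $\epsilon\le\epsilon_E$, $Z_2\ge2$, and
\begin{align*}
\chi=\frac{\epsilon}{1-\epsilon}\cdot\frac{\epsilon}{E-\epsilon}\le\frac1{99^2},\qquad
\frac{\chi}{(1-\epsilon)(1-w)}=\frac{\epsilon(E+\epsilon)}{2(1-\epsilon)^2(E-\epsilon)}<\frac1{190}.
\end{align*}
Thus \eqref{eq:cond} holds, and \eqref{eq:osc} follows. \hfill$\blacksquare$

\section{Concluding remarks}

Under an energy constraint, the modulus of continuity of the equivocation is now known at every distance, for classical and for separable states. In the range \eqref{eq:cond}, and for a nondegenerate ground state, entanglement adds exactly $\epsilon F_0(E/\epsilon)$ to it. None of the upper bounds depends on the size of the conditioning system.

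For entangled states outside the range \eqref{eq:cond}, we have not determined the exact modulus. There we have only case (b) and the two-sided estimate \eqref{eq:gap}. The numerical constants in \eqref{eq:cond} were not optimized, but some restriction is necessary. For one mode with $E\ge1$, the right side of \eqref{eq:osc} is at most $g(E)+\epsilon g(E/\epsilon)$, which is less than $2g(E)$ for every $\epsilon<1$. On the other hand, a purified thermal state and the product of its marginals are at distance less than $1$, and their conditional entropies differ by $2g(E)$. So a different family of pairs must become extremal as $\epsilon$ grows. We do not know where this happens.

\end{document}
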